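# An elementary proof that entropy is the first Ruelle–Taylor resonance of a minimal Anosov action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Humbert proved that the topological entropy of a minimal Anosov $\mathbb R^\kappa$-action is its first Ruelle–Taylor resonance on $d_s$-forms. He also proved that this resonance is simple and alone on the critical axis, and that its resonant states are the Margulis leaf measures. We give a direct proof of the whole statement, including the construction of the leaf measures. Stokes' theorem and a minimum principle show that the unstable foliation carries exactly one Ruelle–Sullivan current, up to scale. The spectral assertions then follow from a single limit formula. The proof uses no anisotropic spaces, Fredholm theory or ergodic theory.

## 1. Introduction

### Setting

Let $(\varphi_B)_{B\in\mathfrak a}$, with $\mathfrak a=\mathbb R^\kappa$, be a smooth locally free action on a closed Riemannian manifold $M$. Write $X_B$ for its generators, $\mathcal L_B$ for the Lie derivative along $X_B$, and $E_0$ for the bundle spanned by the $X_B$.

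We assume that the action is Anosov. That is, there is a continuous invariant splitting $TM=E_s\oplus E_0\oplus E_u$ such that, for some $A$, the flow $\varphi_{tA}$ contracts $E_s$ and expands $E_u$ exponentially. These elements $A$ form an open cone $\mathcal W$. As in [H1], we assume throughout that **the strong stable and strong unstable foliations are minimal and orientable**. We orient them, and hence $M$.

Let $d_s,d_u$ be the ranks of $E_s,E_u$. Let $E_s^*$ and $E_u^*$ be the annihilators of $E_{cs}=E_0\oplus E_s$ and $E_{cu}=E_0\oplus E_u$. A *current of degree $k$* is a $k$-form with distribution coefficients. Put
$$\mathcal V^s=\{u\text{ of degree }d_s:\mathrm{WF}(u)\subset E_u^*\},\qquad \mathcal V^u=\{v\text{ of degree }d_u:\mathrm{WF}(v)\subset E_s^*\}.$$

A current is *horizontal* if every contraction $\iota_{X_B}$ kills it. Let $\lambda\in\mathfrak a^*_{\mathbb C}$.

- A *resonant state* at $\lambda$ is a horizontal $u\in\mathcal V^s$ with $(\mathcal L_B+\lambda(B))u=0$ for all $B$. If a nonzero one exists, $\lambda$ is a *Ruelle–Taylor resonance*.
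- A *co-resonant state* at $\lambda$ is a horizontal $v\in\mathcal V^u$ with $(\mathcal L_B-\lambda(B))v=0$ for all $B$.
- *Generalized* states are those killed by a power of each of these operators.

Leaf measures define currents as follows. Take a small stable disc $S$ through a point $q$, small unstable discs $P(p)$ through the points $p\in S$, and a small ball $O$ about $0\in\mathfrak a$. The discs $\varphi_BP(p)$, for $(p,B)\in S\times O$, are the plaques of a foliation chart around $q$. Write $\iota\psi=\psi(X_{e_1},\dots,X_{e_\kappa},\cdot)$. Given $h\in\mathfrak a^*$ and a family $\mu^s$ of Radon measures on the stable leaves, set
$$\langle m^s,\psi\rangle=\int_S\int_O e^{-h(B)}\Big(\int_{\varphi_BP(p)}\iota\psi\Big)\,dB\,d\mu^s(p)\tag{1}$$
for $(d_u+\kappa)$-forms $\psi$ supported in this chart. The two inner integrals integrate $e^{-h(B)}\psi$ over the local weak unstable leaf of $p$. A family $\mu^u$ defines $m^u$ in the same way, with $s,u$ exchanged and weight $e^{h(B)}$. This is the definition in [H1, §3.1]: $B$ is the Bowen time, with the sign that makes the local expressions agree.

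### Results

**Theorem A** (Humbert [H1, Theorem 2], with the part of [H1, Theorem 1] that it presupposes).

1. *There is $h\in\mathfrak a^*$ with $h(A)=h_{\rm top}(\varphi_A)$ for all $A\in\mathcal W$. Up to scalars, there are unique nonzero families $\mu^s,\mu^u$ for which the local expressions (1) define currents $m^s,m^u$ on $M$. They have full support in each leaf, and $\varphi_B^*\mu^s=e^{-h(B)}\mu^s$, $\varphi_B^*\mu^u=e^{h(B)}\mu^u$.*
2. *The current $m^s$ is a nonzero resonant state at $h$, and $m^u$ is a nonzero co-resonant state at $h$.*
3. *Every resonance $\lambda$ satisfies $\operatorname{Re}\lambda(A)\le h(A)$ for all $A\in\mathcal W$. The only resonance with $\operatorname{Re}\lambda=h$ is $h$.*
4. *Every generalized resonant (resp. co-resonant) state at $h$ is a multiple of $m^s$ (resp. $m^u$). Thus $h$ is simple and has no Jordan block.*

We deduce parts 3 and 4 from the following limit formula.

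**Theorem B.** *There is a linear functional $\Lambda$ on $\mathcal V^u$ such that, for every $A\in\mathcal W$ and every $v\in\mathcal V^u$,*
$$e^{-nh(A)}\varphi_{nA}^*v\longrightarrow\Lambda(v)\,m^u\quad\text{weakly as }n\to\infty.$$
*The same holds with $\mathcal V^s$, $\varphi_{-nA}$ and $m^s$.*

### Previous work and what is new

For Anosov flows the leaf measures are due to Margulis [Mg]. Their link with leading resonances was established by Gouëzel–Liverani [GL] for hyperbolic maps and by Humbert [H2] for flows. In higher rank, the resonances were introduced by Guedes Bonthonneau–Guillarmou–Hilgert–Weich [GGHW], and the leaf measures of a single element were constructed by Carrasco–Rodriguez-Hertz [CR1]. The later papers [GLW, H3] treat leading resonances on forms in other settings.

The only proof of Theorem A that I know is the one in [H1]. The table compares it with the proof given here.

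| Step | In [H1] | Here |
|---|---|---|
| Leaf measures, linearity of $h$ | [CR1] and two further Schauder–Tychonoff arguments | Proposition 5 |
| Location of resonances, no Jordan block | Anisotropic spaces and parametrix of [GGHW], adapted norms from [H2] | Theorem B |
| Simplicity | Conditional measures and ergodicity of the measure of maximal entropy [CR1], reconstruction argument from [H2] | Theorem B |
| Rest of the critical axis | Weak mixing, from the Bernoulli theorem of [CR1] | Theorem B |

The proof is new, as is its route through Theorem B; in [H1] the corresponding limit is obtained for time-averaged propagators. No result of the papers just cited is used to prove Theorems A and B.

Several ingredients are classical ideas. Invariant transverse measures are viewed as currents following Ruelle–Sullivan [RS], and are obtained from large pieces of leaves following Plante [P]. Their uniqueness in rank one is the Bowen–Marcus theorem [BM]. The use of equicontinuity to prove such uniqueness goes back to Marcus [Mc]; see also [Co, CR2]. Testing distributions on transverse discs follows [GL]. Lemma 2 is a form of the familiar relation between entropy and unstable volume growth [HHW], and Lemma 3 rests on the usual graph transform estimate.

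### Standard facts used

**Stable manifold theorem** [HPS]. The bundle $E_u$ is tangent to a continuous foliation whose local leaves are smooth and vary continuously in the $C^\infty$ topology. Every connected submanifold tangent to $E_u$ lies in a leaf. The same holds for $E_s$. Weak leaves are the orbits of strong leaves, and unstable and weak stable leaves have local product structure.

**Wavefront sets** [Hö, §§8.1–8.2]. The Fourier transform of a compactly supported distribution decays rapidly on every closed cone containing no direction of its wavefront set. A current can be restricted to a submanifold whose conormal bundle misses its wavefront set. Restriction commutes with diffeomorphisms and is the limit of the restrictions of mollifications.

We also use the elementary correspondence between invariant transverse measures and currents, recalled in §4.

## 2. Boxes and discs

Fix $A\in\mathcal W$ and put $f=\varphi_A$. Since $f$ preserves every $X_B$, there is $\theta<1$ such that
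$$\|df^{-n}|_{E_u}\|\le C\theta^n,\qquad\|df^n|_{E_{cs}}\|\le C\qquad(n\ge0).$$
Constants never depend on $n$. We write $a_n\asymp b_n$ when the ratio is bounded above and below by positive constants. A *form* has degree $d_u$ unless stated otherwise.

**Charts.** At any point, choose coordinates $(x,y)\in\mathbb R^{d_u}\times\mathbb R^{d_s+\kappa}$ whose coordinate planes at the origin are $E_u$ and $E_{cs}$. After dilating the coordinates, the chart contains the closed ball $\widehat U$ of radius $10$, and on this ball:

- $E_u$ is a graph of slope at most $1/2$ over the $x$-plane, positively oriented by $dx=dx_1\wedge\dots\wedge dx_{d_u}$;
- every nonzero covector $(\xi,\eta)\in E_s^*$ has $|\eta|<|\xi|/2$.

**Discs.** A *disc* $D$ is the graph over $\{|x|<1\}$ of a smooth map $\gamma$ defined on $\{|x|\le2\}$, with $|\gamma(0)|\le3$ and $\|\gamma'\|\le1$. We write $D^+$ for the whole graph. Discs are uniformly transverse to $E_{cs}$. We orient them and their iterates by projecting to $E_u$ along $E_{cs}$, so that $f$ preserves orientations. A family of discs is *bounded* if the maps $\gamma$ are bounded in $C^\infty$.

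For $|z|<1$, the *plaque* $P_z$ is the disc through $(0,z)$ that lies in an unstable leaf. Its map $\gamma_z$ depends continuously on $z$ in $C^\infty$, and the plaques form a bounded family. Their union is an open *box* $U\subset\{|x|<1,\ |y|<2\}$.

Fix a finite cover of $M$ by boxes $U_i$ and a smooth partition of unity $\chi_i\in C_c^\infty(U_i)$. From now on we use only these charts.

**Iterated discs.** Write $D_n=f^nD$ and $D_n^+=f^nD^+$. A vector $e=e_u+e_{cs}$ tangent to $D^+$ has $|e_{cs}|\le C|e_u|$, so $|df^ne_{cs}|\le C\theta^n|df^ne_u|$. Hence, uniformly in $D$, the planes $TD_n^+$ stay transverse to $E_{cs}$, and
$$TD_n^+\to E_u,\qquad\|df^{-k}|_{TD_n^+}\|\le C\theta^k\quad(0\le k\le n).\tag{2}$$

By this transversality, the Jacobian of $f^n|_D$ is comparable to $J_n=|\det df^n|_{E_u}|$. Every exterior power of $df^n$ has norm at most $CJ_n$, because $df^n$ is bounded on $E_{cs}$ and its inverse is bounded on $E_u$. So for a continuous form $\sigma$ **of any degree**,
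$$\int_D|f^{n*}\sigma|\,d\mathrm{vol}_D\le C\|\sigma\|_\infty\operatorname{vol}D_n,\tag{3}$$
where $|\cdot|$ is the norm in the exterior algebra of $T^*M$.

**Lemma 1.** *Let $v\in\mathcal V^u$ be compactly supported in a box. For a disc $D$ with map $\gamma$ and a smooth function $a(x)$, the integral $\int_Dav$ depends continuously on $(\gamma,a)$ in $C^\infty$. If $L$ is a linear map with $\|L\|\le1$ and $\beta_L=\bigwedge_jd(y-Lx)_j$, then*
$$\int_Mv\wedge\beta_L=\pm\int_{|c|\le3}\Big(\int_{\{y=Lx+c\}}v\Big)\,dc.\tag{4}$$

*Proof.* After multiplying by a fixed cutoff, we may assume that $a$ is compactly supported in $\{|x|<1\}$. Expand the coefficients of $v$ in Fourier modes $e^{i(x\cdot\xi+y\cdot\eta)}$. Their Fourier transforms grow at most polynomially, and decay rapidly on $|\eta|\ge|\xi|/2$.

On $|\eta|\le|\xi|/2$, the phase $x\cdot\xi+\gamma(x)\cdot\eta$ has gradient of norm at least $|\xi|/2$. By integration by parts, the contribution of each such mode to $\int_Dav$ decays rapidly in $(\xi,\eta)$.

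Hence the mollifications $v_\epsilon$ satisfy $\int_Dav_\epsilon\to\int_Dav$, uniformly on bounded sets of $(\gamma,a)$. Both assertions hold for $v_\epsilon$, so they hold for $v$. ∎

**Averaging along plaques.** Let $\Sigma_i=\{|z|<1\}$ index the plaques of $U_i$, and let $\Sigma=\bigsqcup_i\Sigma_i$. For $w$ a continuous form or an element of $\mathcal V^u$, define
$$Iw(z)=\int_{P_z}\chi_iw\qquad(z\in\Sigma_i).$$
This is a continuous function supported in a fixed compact subset of $\Sigma$.

Fix a smooth $\rho\ge0$, compactly supported in $\{|x|<1\}$, with integral $1$. For $F\in C_c(\Sigma)$, let $R_iF$ be the continuous form equal to $F(z)\rho(x)\,dx$ at the points of $P_z\subset U_i$, and zero outside $U_i$. Put $R=\sum_iR_i$. By construction, $\chi_iw-R_iIw$ has integral zero on every plaque of $U_i$.

Finally, fix a smooth form $\omega$ that is positive on $E_u$, and put
$$Z_n=\max_\Sigma I(f^{n*}\omega)>0.$$

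## 3. Three estimates

Let $N_n(\epsilon)$ be the largest cardinality of an $\epsilon$-separated set for the metric $\max_{0\le j\le n}\operatorname{dist}(f^jp,f^jq)$.

**Lemma 2** (volume growth). *For each sufficiently small $\epsilon>0$,*
$$Z_n\asymp\sup_D\operatorname{vol}D_n\asymp N_n(\epsilon).$$

*Proof.* By (3), $Z_n\le C\sup_D\operatorname{vol}D_n$.

*Discs give separated sets.* By (2), the points of $D_j$ stay a definite intrinsic distance from the boundary of $D_j^+$. By uniform transversality, around each such point $D_j^+$ contains a uniformly Lipschitz graph of definite size over $E_u$. So there is $\delta_0>0$ such that intrinsic $\delta_0$-balls of $D_j^+$ centred on $D_j$ have bounded volume, and intrinsic and ambient distances are comparable on them.

Put $\delta=\delta_0/\|df\|_\infty$. Choose $E\subset D$ so that $f^nE$ is a maximal $\delta$-separated subset of $D_n$ for the intrinsic distance of $D_n^+$. Then $\operatorname{vol}D_n\le C\,\#E$. Given distinct points of $E$, take the first time $j\le n$ at which their intrinsic distance is at least $\delta$. Either $j=0$, or that distance is at most $\delta_0$. In both cases their ambient distance at time $j$ is at least $\delta/C$. Thus $\operatorname{vol}D_n\le CN_n(\epsilon)$ for small $\epsilon$.

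*Leaves give spanning sets.* Now let $\delta>0$ be arbitrarily small. By local product structure, there is a finite union $K$ of closed unstable balls such that every point of $M$ is joined to $K$ by a path of length less than $\delta$ tangent to $E_{cs}$. The forward iterates of such a path have length at most $C\delta$.

Take a maximal $\delta$-separated subset of $f^nK$ for the leaf metric. Up to time $n$, every orbit stays within $C\delta$ of the orbit of a point in its $f^n$-preimage. The leafwise $\delta/2$-balls around its points are disjoint. They lie in $f^nK'$, where $K'$ is a compact leafwise neighbourhood of $K$ independent of $n$. Since $K'$ meets only finitely many plaques, the number of these points is at most
$$C_\delta\operatorname{vol}f^nK'\le C'_\delta\sum_i\int_{K'}\chi_if^{n*}\omega\le C''_\delta Z_n.$$
Taking $2C\delta<\epsilon$ gives $N_n(\epsilon)\le C_\epsilon Z_n$. ∎

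**Lemma 3** (an iterated disc is nearly a sum of plaques). *Fix $g\in C_c^\infty(U_j)$ and a bounded family of discs in the $j$-th chart. Let $w$ be the sum of a continuous form and an element of $\mathcal V^u$, both compactly supported in $U_i$. Then, uniformly for $D$ in the family,*
$$\int_Dg\,f^{n*}w=\sum_Qc_Q\int_{P_Q}w+o(Z_n).$$
*Here the sum is finite and depends on $n$ and $D$, each $P_Q$ is a plaque of $U_i$, and each $c_Q$ is a value of $g$.*

*Proof. Step 1: derivatives stay bounded.* By (2), for large $n$ the manifold $D_n$ has slope less than $1$ in each of the chart balls $\widehat U$. There it is locally a graph $y=\gamma(x)$, on which $g\circ f^{-n}$ is a function $a(x)$ with $|a'|\le C\theta^n$. We claim that all derivatives of $\gamma$ and $a$ are bounded independently of $n$ and $D$.

Let $(\gamma,a)$ describe $D_n$ near a point $p$, and let $(\tilde\gamma,\tilde a)$ describe $D_{n+k}$ near $f^kp$. Write $f^k=(f_1,f_2)$ in the two charts, and put $\tau(x)=f_1(x,\gamma(x))$. Then
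$$\tilde\gamma(\tau(x))=f_2(x,\gamma(x)),\qquad\tilde a(\tau(x))=a(x).$$
Differentiating the first identity $r\ge2$ times gives
$$\tilde\gamma^{(r)}\circ(\tau')^{\otimes r}=(\partial_yf_2-\tilde\gamma'\,\partial_yf_1)\,\gamma^{(r)}+\cdots.$$
The omitted terms are polynomials in derivatives of $f^k$ and in derivatives of $\gamma,\tilde\gamma$ of order less than $r$.

The matrix in parentheses is the map $TM/TD_n\to TM/TD_{n+k}$ induced by $df^k$. Both quotients are uniformly isomorphic to $E_{cs}$, so its norm is at most $C$, independently of $k$. Also $\|(\tau')^{-1}\|\le C\theta^k$ by (2). Taking $C\ge1$, fix $k$ with $C^2\theta^k\le1/2$.

Let $b_r(n)$ be the supremum of $|\gamma^{(r)}|$ over all points, charts and discs of the family. It is finite for each large $n$. If the derivatives of lower order are bounded, then
$$b_r(n+k)\le\tfrac12b_r(n)+C_r.$$
So each $b_r$ is bounded, by induction on $r$. The derivatives of $\tau$ are now bounded too, and the same induction applies to $\tilde a^{(r)}\circ(\tau')^{\otimes r}=a^{(r)}+\cdots$. This proves the claim.

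*Step 2: cutting into sheets.* Let $q\in\operatorname{supp}w\cap f^n(D\cap\operatorname{supp}g)$. By (2), its intrinsic distance from $\partial D_n$ tends to infinity uniformly. For large $n$, the local graph at $q$ therefore continues over all of $\{|x|\le2\}$. It stays in the chart because its slope is less than $1$. So $q$ lies on a disc $Q\subset D_n$ of the $i$-th chart, which we call a *sheet*.

Distinct sheets are disjoint and have volume bounded below. By Lemma 2 there are $O(Z_n)$ of them, and
$$\int_Dg\,f^{n*}w=\sum_Q\int_Qaw.$$
Mark one such point $q$ on each sheet. Let $P_Q$ be the plaque through $q$, and put $c_Q=g(f^{-n}q)$.

Consider any sequence of sheets with $n\to\infty$. By Step 1, along a subsequence the marked points converge in $\operatorname{supp}w$ and $(\gamma,a)$ converges in $C^\infty$. The limit of $a$ is constant. The limit graph is tangent to $E_u$, so it is the plaque through the limiting marked point. The plaques $P_Q$ have the same limit. By Lemma 1,
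$$\int_Qaw-c_Q\int_{P_Q}w\to0$$
along the subsequence. Hence this difference tends to zero uniformly over all sheets. Summing over the $O(Z_n)$ sheets proves the lemma. ∎

**Lemma 4** (equicontinuity). *For a smooth form $v$, the functions $Z_n^{-1}I(f^{n*}v)$ form a relatively compact set in the uniform norm.*

*Proof.* They are bounded, by (3) and Lemma 2, and have a common compact support. Join two plaques $P_z,P_{z'}$ of $U_i$ by the discs $D^t$ with maps $(1-t)\gamma_z+t\gamma_{z'}$. Stokes' theorem on this homotopy gives
$$|I(f^{n*}v)(z)-I(f^{n*}v)(z')|\le C\|\gamma_z-\gamma_{z'}\|_\infty\,\sup_t\int_{D^t}|d(\chi_if^{n*}v)|\,d\mathrm{vol}.$$
There is no lateral boundary term, because $\chi_i$ vanishes near $|x|=1$. Now
$$d(\chi_if^{n*}v)=d\chi_i\wedge f^{n*}v+\chi_if^{n*}(dv).$$
By (3) and Lemma 2, the last integral is therefore at most $C_vZ_n$. The Arzelà–Ascoli theorem applies. ∎

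## 4. The unstable foliation carries a unique current

Let $\mathcal C$ be the cone of linear functionals $\ell$ on continuous forms for which there is a Radon measure $\nu\ge0$ on $\Sigma$ such that, for every $i$,
$$\ell(w)=\int_{\Sigma_i}\Big(\int_{P_z}w\Big)d\nu(z)\qquad\text{if $w$ is compactly supported in }U_i.\tag{5}$$
Agreement of these expressions on overlaps says exactly that $\nu$ is holonomy invariant. So $\mathcal C$ is the cone of Ruelle–Sullivan currents of the unstable foliation [RS]. In particular, $\nu$ induces a measure on every transversal, and (5) holds in every foliation chart. Hence $\mathcal C$ does not depend on $A$ and is preserved by every $\varphi_B$.

We need three properties of $\mathcal C$.

**(a) Compactness.** By the Riesz representation theorem, $\ell\in\mathcal C$ if and only if $\ell(w)\ge0$ whenever $w$ is compactly supported in some $U_i$ and has nonnegative integrals on its plaques. Thus $\mathcal C$ is weak-\* closed. Moreover $|\ell(w)|\le C\|w\|_\infty\ell(\omega)$ on $\mathcal C$. So $\mathcal C_1=\{\ell\in\mathcal C:\ell(\omega)=1\}$ is compact and metrizable.

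**(b) Positivity.** For $\ell\in\mathcal C$ we have $\ell(w)=\ell(RIw)$ and $\ell(RF)=\int F\,d\nu$. If $\ell\ne0$, its support is a nonempty closed union of leaves, hence all of $M$ by minimality. So $\ell(RF)>0$ for every nonzero $F\ge0$ in $C_c(\Sigma)$.

**(c) Limits of discs.** Let $0\le g\in C_c^\infty(U_j)$, and let $D^{(n)}$ be a bounded sequence of discs in the $j$-th chart. The functionals
$$w\mapsto Z_n^{-1}\int_{D^{(n)}}g\,f^{n*}w$$
are uniformly bounded on continuous forms, by (3) and Lemma 2. By Lemma 3 and the criterion in (a), all their weak-\* limit points lie in $\mathcal C$.

**Proposition 5.** *The set $\mathcal C_1$ has exactly one element $\ell$. There is $h\in\mathfrak a^*$, independent of $A$, such that*
$$\ell(\varphi_B^*w)=e^{h(B)}\ell(w)\quad(B\in\mathfrak a),\qquad Z_n\asymp e^{nh(A)},\qquad h(A)=h_{\rm top}(f).$$

*Proof. Existence.* Let $P^{(n)}$ be a plaque at which the maximum defining $Z_n$ is attained. Along a subsequence these plaques belong to one box $U_j$. Apply (c) with $D^{(n)}=P^{(n)}$ and $g=\chi_j$. Each functional takes the value $1$ on $\omega$, so any limit point lies in $\mathcal C_1$.

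*Uniqueness.* Let $v_0$ be a real smooth form. Choose $\ell_0\in\mathcal C_1$ minimizing $\ell(v_0)$, and put $v=v_0-\ell_0(v_0)\omega$. Then $\ell(v)\ge0$ for all $\ell\in\mathcal C$, and $\ell_0(v)=0$. By Lemma 4, along a subsequence,
$$F_n=Z_n^{-1}I(f^{n*}v)\to F,\qquad G_n=Z_n^{-1}I(f^{n*}\omega)\to G$$
uniformly. We have $G\ge0$ and $\max G=1$. Applying (c) to each fixed plaque shows that $F\ge0$.

Given $\ell\in\mathcal C_1$, let $\ell^n\in\mathcal C_1$ be the normalization of $\ell\circ(f^{-n})^*$. Pass to a further subsequence along which $\ell^n\to\ell^\infty\in\mathcal C_1$. By (b),
$$\ell(v)=\frac{\ell^n(f^{n*}v)}{\ell^n(f^{n*}\omega)}=\frac{\ell^n(RF_n)}{\ell^n(RG_n)}\longrightarrow\frac{\ell^\infty(RF)}{\ell^\infty(RG)},$$
and the last denominator is positive.

For $\ell=\ell_0$ the left side is zero, so (b) forces $F=0$. The same formula then gives $\ell(v)=0$ for every $\ell\in\mathcal C_1$, that is, $\ell(v_0)=\ell_0(v_0)$. Smooth forms are dense, so $\mathcal C_1$ is a single point $\ell$.

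*Scaling.* By uniqueness, $\ell\circ\varphi_B^*$ is a positive multiple of $\ell$. The factor is continuous and multiplicative in $B$, so it equals $e^{h(B)}$ with $h$ linear. In particular,
$$e^{nh(A)}=\ell(f^{n*}\omega)=Z_n\,\ell(RG_n).$$
The closure of $\{G_n\}$ is a compact set of nonnegative functions with maximum $1$. So (b) gives $\ell(RG_n)\asymp1$, and $Z_n\asymp e^{nh(A)}$. By Lemma 2, $N_n(\epsilon)\asymp e^{nh(A)}$ for all small $\epsilon$. Hence $h(A)=h_{\rm top}(f)$. ∎

## 5. Proofs of the theorems

Everything above also applies to the reversed action $B\mapsto\varphi_{-B}$, which exchanges $s$ and $u$. It yields the same linear form $h$, because $h_{\rm top}(f^{-1})=h_{\rm top}(f)$ and $\mathcal W$ is open. So it suffices to prove one of each pair of symmetric statements.

### Theorem A, parts 1 and 2

Weak stable leaves are transversals to the unstable foliation. So $\ell$ induces fully supported measures $\mu^{cs}$ on them, with $\varphi_B^*\mu^{cs}=e^{-h(B)}\mu^{cs}$. In the coordinates $S\times O\ni(p,B)\mapsto\varphi_Bp$, the measure $e^{h(B)}\mu^{cs}$ is invariant under translations in $B$. Hence
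$$d\mu^{cs}=e^{-h(B)}\,dB\,d\mu^s(p)$$
for a unique measure $\mu^s$ on $S$. These measures agree on overlaps of stable discs, and they inherit full support and the scaling law. By (5), formula (1) now reads
$$\langle m^s,\psi\rangle=\ell(\iota\psi).$$
So it defines a current on $M$.

Let $\alpha$ be the continuous $\kappa$-form with kernel $E_s\oplus E_u$ and $\iota\alpha=1$. Then $\iota(\alpha\wedge w)=w$ on $E_u$. In particular $\langle m^s,\alpha\wedge\omega\rangle=1$, so $m^s\ne0$. Suppose that another family $\tilde\mu^s$ defines a current $\tilde m^s$ by (1). Then $w\mapsto\langle\tilde m^s,\alpha\wedge w\rangle$ belongs to $\mathcal C$, with transverse measure $e^{-h(B)}dB\,d\tilde\mu^s$. By Proposition 5, $\tilde\mu^s$ is a multiple of $\mu^s$. This proves part 1, and shows that our currents are those of [H1] up to scalars.

The current $m^s$ is horizontal because $\iota\circ\iota_{X_B}=0$. Since $\iota$ commutes with the action, $\langle m^s,\varphi_B^*\psi\rangle=e^{h(B)}\langle m^s,\psi\rangle$. Differentiating gives $-\mathcal L_Bm^s=h(B)m^s$.

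Finally, let $\zeta_0\in T_q^*M$ be nonzero on $E_{cu}$. For $\zeta$ in a small cone around $\zeta_0$, the linear phase with frequency $\zeta$ is uniformly nonstationary on the weak unstable leaves near $q$. Integration by parts on these leaves in (1) shows that the localized Fourier transform of $m^s$ decays rapidly in that cone. Thus $\mathrm{WF}(m^s)\subset E_u^*$, which proves part 2. ∎

### Theorem B

Extend $\ell$ to $\mathcal V^u$ by $\ell(v)=\ell(RIv)$. This extension does not involve $A$.

**Claim.** *For $v\in\mathcal V^u$, the sequence $Z_n^{-1}f^{n*}v$ tends weakly to zero if $\ell(v)=0$.*

The forms $\beta_L$ with $\|L\|\le1$ span the constant forms of degree $d_s+\kappa$. Indeed, their coefficients are, up to sign, the minors of $L$ of all sizes, and these are linearly independent polynomials. So it suffices to test against $g\beta_L$, with $0\le g\in C_c^\infty(U_j)$.

Let $D^c$ be the disc $\{y=Lx+c\}$, for $|c|\le3$. Each $\chi_iv-R_iIv$ has zero plaque integrals. So (4) and Lemma 3 give
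$$Z_n^{-1}\int_Mf^{n*}v\wedge g\beta_L=\pm\int_{|c|\le3}\Big(Z_n^{-1}\int_{D^c}g\,f^{n*}(RIv)\Big)dc+o(1).$$
The form $RIv$ is continuous, so the expression in parentheses is uniformly bounded. By (c) and Proposition 5, for fixed $c$ each of its limit points is a multiple of $\ell(RIv)=0$. Dominated convergence proves the claim.

Since $Z_n\asymp e^{nh(A)}$, the operator $T=e^{-h(A)}f^*$ satisfies $T^nv\to0$ for all $v\in\mathcal V^u$ with $\ell(v)=0$. By part 2 of Theorem A, $m^u$ is a nonzero element of $\mathcal V^u$ fixed by $T$. Hence $\ell(m^u)\ne0$. Put $\Lambda=\ell/\ell(m^u)$. Then
$$T^nv-\Lambda(v)m^u=T^n\big(v-\Lambda(v)m^u\big)\longrightarrow0.\qquad∎$$

### Theorem A, parts 3 and 4

Let $0\ne v\in\mathcal V^u$ be a generalized co-resonant state at $\lambda$. Suppose that $\operatorname{Re}\lambda(A)\ge h(A)$ for some $A\in\mathcal W$.

The span $H$ of $m^u$ and the currents $\mathcal L_A^jv$, $j\ge0$, is finite dimensional. On $H$ we have $T=\exp(\mathcal L_A-h(A))$, and all eigenvalues of $T$ have modulus at least $1$. The invariant subspace $\{w\in H:T^nw\to0\}$ therefore contains no eigenvector, so it is zero. By Theorem B it contains $v-\Lambda(v)m^u$. Thus $v$ is a multiple of $m^u$, and consequently $\lambda=h$.

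For the reversed action, this says that a nonzero generalized resonant state at $\lambda$, with $\operatorname{Re}\lambda(A)\ge h(A)$ for some $A\in\mathcal W$, is a multiple of $m^s$ and has $\lambda=h$. Parts 3 and 4 follow. ∎

## 6. Remark: the measure of maximal entropy

The proof did not use this measure, but it can be recovered as in [H1]. By (1), the restriction of $m^u$ to an unstable leaf is $\mu^u$, up to a fixed sign. So the distributional product $F\mapsto\Lambda(Fm^u)$ of the two states is the normalized local product $m$ of $\mu^u$ and $\mu^{cs}$. The two scaling factors cancel, so $m$ is invariant under the whole action.

By [CR1, Theorems A and C], each $\varphi_A$ with $A\in\mathcal W$ has a unique measure of maximal entropy. It is Bernoulli and locally equivalent to the product of the leaf measures constructed there. Those come from holonomy-invariant measures on the weak leaves, so Proposition 5 identifies them with ours. Two equivalent invariant probability measures coincide if one is ergodic. Hence $m$ is the measure of maximal entropy of every such $\varphi_A$, which is the remaining part of [H1, Theorem 1].

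The periodic orbit formula [H1, Theorem 3] is a separate application of Theorem A and is not reproved here.
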